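\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\title{Tight bounds for relaxed spanners of directed disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in a metric space of constant doubling dimension $d$, each with a radius in $[1,M]$. Their disk graph has a directed edge from $p$ to every point within the radius of $p$. Peleg and Roditty showed that for fixed $\eps$ this graph has a $(1+\eps)$-spanner of linear size, provided that the spanner may use radii enlarged by a factor of $1+\eps$. We separate the enlargement $1+\rho$ from the stretch $1+\eps$ and determine the worst-case size, up to a constant factor, for all $n$, $M$, $0<\eps<1$ and $\rho\ge0$. For large $n$ and $M$ it is
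$\Theta(n\eps^{-d}\log(1/\eps+1/\rho))$, so a smaller enlargement costs only a logarithmic factor. The spanner has optimal maximum in-degree, and for fixed $\eps,\rho>0$ it can be built in $O(n\log n)$ expected time. We also show that after a random rounding of the radii by a factor of at most $1+\rho$, chosen without looking at the metric, the rounded disk graph has an ordinary spanner of the same expected size.
\end{abstract}

\section*{Introduction}

The subject of this paper is the number of edges needed to approximate the distances in a directed disk graph. A $t$-\emph{spanner} of a weighted graph $G$ is a subgraph $H$ whose shortest-path distances satisfy $\delta_H\le t\,\delta_G$, and $t$ is called its \emph{stretch}. Undirected graphs always have sparse spanners of small stretch. Directed graphs do not, since every edge may be the only path between its ends, and so positive results need additional structure.

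Disk graphs, also called transmission graphs, have such structure. Let $(V,\delta)$ be a metric space on $n\ge2$ points whose \emph{doubling dimension} is at most $d$, meaning that every ball can be covered by $2^d$ balls of half its radius. Here $d\ge1$ is fixed and $2^d$ is an integer. Given radii $r:V\to[1,M]$, the \emph{disk graph} $I(r)$ has the edge set
\[
E(r)=\{(p,q): p\ne q,\ \delta(p,q)\le r(p)\},
\]
and the length of $(p,q)$ is $\delta(p,q)$. It models a wireless network whose stations have different transmission ranges. Throughout, logarithms are to base $2$ and hidden constants depend only on $d$.

In Euclidean space, a variant of the Yao graph gives every disk graph a $(1+\eps)$-spanner of linear size~\cite{PR10}. In the plane, Kaplan, Mulzer, Roditty and Seiferth~\cite{KMRS18} construct such a spanner in near-linear time, and Ashur and Carmi~\cite{AC20} obtain bounded in-degree with the path-greedy algorithm. Recent work on distance oracles~\cite{AKMR26} also concerns the plane. In doubling metrics, linear size is known when all radii are equal~\cite{PR08,EK21}. For the complete graph of a doubling metric the optimal size is $\Theta(n\eps^{-d})$, with the lower bound due to La et al.~\cite{La25}.

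Unequal radii in doubling metrics were studied by Peleg and Roditty. For fixed $\eps$, they gave spanners with $O(n\log M)$ edges~\cite{PR08} and observed that $\Omega(n^2)$ edges may be needed when $M$ is unbounded~\cite{PR10}. They therefore allowed the spanner to use slightly larger radii. We call a subgraph $H$ of $I((1+\rho)r)$ an \emph{$(\eps,\rho)$-spanner} of $I(r)$ if $\delta_H\le(1+\eps)\delta_{I(r)}$. It suffices to check this inequality on the edges of $I(r)$. The main theorem of~\cite{PR10,PR13}, which to our knowledge has not been improved, gives an $(\eps,\eps)$-spanner whose size is stated as $O(n/\eps^d)$. The analysis in~\cite{PR10} treats $\eps$ as a constant. It keeps $\Theta(\eps^{-1}\log(1/\eps))$ length classes at each vertex, so for variable $\eps$ it gives $O(n\eps^{-d-1}\log(1/\eps))$ edges.

This leaves open how much enlargement is really needed, and what the true dependence on $\eps$ is. We answer both questions. For all $0<\eps<1$, $\rho\ge0$ and $M\ge1$, the worst-case size of a sparsest $(\eps,\rho)$-spanner is
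\begin{equation}\label{eq:main}
\Theta\Bigl(\min\bigl\{n^2,\ n\eps^{-d}\log(2+K)\bigr\}\Bigr),
\qquad
K=\min\Bigl\{\frac{\eps M}{1+\rho},\ \frac1\eps+\frac1\rho\Bigr\},
\end{equation}
where $1/0=\infty$ (Theorem~\ref{thm:main}). Three cases show how this compares with the earlier bounds.
\begin{itemize}
\item For $\rho<\eps$, the theorem of~\cite{PR10} must be applied with $\rho$ in place of $\eps$, and even its stated bound grows like $\rho^{-d}$. The true growth is $\log(1/\rho)$. In particular, the enlargement can be reduced from $1+\eps$ to $1+\eps^{c}$, for any constant $c$, at the cost of a constant factor in size.
\item For $\rho=\eps$ and large $n$ and $M$, the answer is $\Theta(n\eps^{-d}\log(1/\eps))$. This improves by a factor of $1/\eps$ on what the analysis in~\cite{PR10} gives. It also shows that the bound $O(n/\eps^d)$ is false if its constant is required to be independent of $\eps$.
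\item For $\rho=0$ and large $n$, the answer is $\Theta(n\eps^{-d}\log(2+\eps M))$. Thus radii within a ratio of $1/\eps$ cost no more than equal radii.
\end{itemize}
For $\rho>0$ our spanner also has optimal maximum in-degree. For fixed $\eps$ and $\rho>0$ it is built in $O(n\log n)$ expected time, whereas the algorithm of~\cite{PR10} examines every edge of the disk graph.

A relaxed spanner uses the edges of one graph to approximate another. In a network whose ranges have been raised, one would prefer an ordinary spanner of the network that results. We prove that this costs nothing more. There is a random rounding $r\le\tilde r\le(1+\rho)r$, independent of the metric, for which $I(\tilde r)$ has an ordinary $(1+\eps)$-spanner whose expected size obeys~\eqref{eq:main} (Theorem~\ref{thm:round}). The form of the perturbation matters: if all radii are multiplied by a common factor, $\Omega(n\log n)$ edges may be needed for every factor in $[1,2]$.

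Several ideas are taken from earlier work. Keeping few length classes at a vertex, and rerouting longer edges along a chain of in-neighbors at growing distances, is the idea of~\cite{PR10}. Joining each pair of nearby clusters by one edge is standard for net-tree spanners~\cite{CGMZ05,HM06}, and our in-degree reduction is that of Chan, Gupta, Maggs and Zhou~\cite{CGMZ05}. Random radii are a familiar tool in metric decompositions~\cite{Ba96}. The lower bound combines the arrangement of sources and sinks from~\cite{PR10} with the ultrametric of~\cite{La25}, where a factor $\log(1/\eps)$ is shown to be necessary in the \emph{maximum} degree of spanners of complete graphs.

Section~\ref{s:lower} proves the lower bound. Section~\ref{s:upper} gives a basic construction for ordinary spanners and then prunes it to obtain the relaxed spanner. Section~\ref{s:round} treats rounded radii, and Section~\ref{s:con} lists open problems.

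\section{A lower bound for relaxed spanners}\label{s:lower}

We build an instance in which about $\eps^{-d}$ sources on each of about $\log K$ scales must all have direct edges to a common set of sinks.

Let $U_h$ be the set of strings of length $h$ over an alphabet of size $2^d$. Two distinct strings are at distance $2^{-j}$, where $j$ is the length of their longest common prefix. This is an ultrametric with $2^{dh}$ points, diameter at most $1$, and nonzero distances at least $2^{1-h}$. Every subset of $U_h$ has doubling dimension at most $d$. Indeed, a ball of radius $t$ with more than one point consists of the strings with a given prefix of length $j$, where $2^{-j}\le t$. The next letter splits it into at most $2^d$ sets of diameter at most $t/2$.

Now let $X\ne\emptyset$ and $Y_1,\dots,Y_s$ be disjoint metric spaces, called \emph{parts}, of doubling dimension at most $d$. Let $R_j=2^jR_0$, and assume that $\diam X\le R_0$ and $\diam Y_j\le R_j/2$. The \emph{star} on these parts keeps the distances within each part and sets\footnote{The example in~\cite{PR10} adds up the distances between consecutive sources. As printed, this gives $\delta(y_3,y_1)>\delta(y_3,x)+\delta(x,y_1)$. The star avoids this problem.}
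\[
\delta(x,y)=R_j,\qquad \delta(y,y')=R_j+R_{j'}
\qquad(x\in X,\ y\in Y_j,\ y'\in Y_{j'},\ j\ne j').
\]

\begin{lemma}\label{lem:star}
The star is a metric space of doubling dimension at most $d$.
\end{lemma}
\begin{proof}
Points from three different parts have the distances of a weighted tree. Two points in the same part are equidistant from any point outside it, and this distance is at least the diameter of the part. So the triangle inequality holds.

A ball of radius $t$ that lies in one part is a ball of that part. Otherwise, let $j$ be the largest index such that the ball meets $Y_j$. Then $t\ge R_j$. One ball of radius $t/2$ covers $Y_j$, and another, centered in $X$, covers $X\cup Y_1\cup\dots\cup Y_{j-1}$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $n\ge2$, $0<\eps<1$, $\rho\ge0$ and $M\ge1$, there is an $n$-point metric of doubling dimension at most $d$, with radii in $[1,M]$, such that every $(\eps,\rho)$-spanner of its disk graph has $\Omega(\min\{n^2,n\eps^{-d}\log(2+K)\})$ edges.
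\end{theorem}
\begin{proof}
It suffices to find an instance on $N\le n$ points that forces $N^2/4$ edges, with
\[
N=\Omega(\min\{n,\eps^{-d}\log(2+K)\}).
\]
We can then take $\lfloor n/N\rfloor$ copies of it, and the remaining single points, as the parts of a star. If $R_0$ is large enough, no edge of the enlarged disk graph joins two parts, and at least $nN/8$ edges are forced.

Let $h\ge0$ be the integer with $2^{-h-1}\le\eps<2^{-h}$.

\smallskip
\textbf{Case a:} $\eps M<2(2+\rho)$. Here $K<4$, and we use the instance of~\cite{La25}. Take $N=\min\{n,2^{d(h+1)}\}\ge2$ points of $U_{h+1}$, all with radius $1$. The disk graph is complete and all distances exceed $\eps$. By the ultrametric inequality, a path from $p$ to $q$ through a third point is longer than $\delta(p,q)+\eps\ge(1+\eps)\delta(p,q)$. So all $N(N-1)$ edges are forced.

\smallskip
\textbf{Case b:} $\eps M\ge2(2+\rho)$. Let $s$ be the largest integer such that
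\begin{equation}\label{eq:s}
(2+\rho)s2^s\le\eps M\qquad\text{and}\qquad 2^{1-s}>\min\{\eps,\rho\}.
\end{equation}
Both conditions hold for $s=1$. One of them fails for $s+1$, which gives $K\le(s+1)2^{s+2}$. Hence $s=\Omega(\log(2+K))$. Put
\[
m=\min\{s2^{dh},\lfloor n/2\rfloor\},\qquad R_0=(2+\rho)s2^h .
\]

Let $X$ consist of $m$ points of $U_{h+\lceil\log s\rceil}$, scaled by $R_0$, each with radius $1$. Their distances exceed $2+\rho$. For $1\le j\le s$, let $Y_j$ be a subset of $U_h$ scaled by $R_j/2$, with the subsets chosen to have $m$ points in total. The points of $Y_j$ get radius $R_j$, and their distances are at least $2^{-h}R_j>\eps R_j$. By~\eqref{eq:s}, $R_s\le2^h\eps M<M$. Form the star on these $N=2m$ points.

Every pair $(y,x)\in Y_j\times X$ is an edge of $I(r)$ of length $R_j$. Suppose that an $(\eps,\rho)$-spanner omits it, and let $y'$ be the second vertex on a shortest spanner path from $y$ to $x$. The points of $X$ have no outgoing edges even in $I((1+\rho)r)$, so $y'\in Y_{j'}$ for some $j'$. If $j'=j$, the path has length at least $\delta(y,y')+R_j>(1+\eps)R_j$. If $j'\ne j$, its first edge has length
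\[
R_j+R_{j'}\ge(1+2^{1-s})R_j>(1+\min\{\eps,\rho\})R_j .
\]
Then either this edge is not in $I((1+\rho)r)$, or the path is too long. So all $m^2=N^2/4$ of these edges are forced. As $2^{dh}\ge(2\eps)^{-d}$, the value of $N$ is as required.
\end{proof}

\section{An optimal spanner in the relaxed model}\label{s:upper}

We first describe an algorithm with a free rule for dropping edges, and give a condition under which its stretch is $1+\eps$. Dropping nothing gives the optimal bound for $\rho=0$. A second rule gives the relaxed spanner, and a third is used in Section~\ref{s:round}. Until Theorem~\ref{thm:main} we assume that $\rho\le1$.

\subsection{Spanners without relaxation}\label{s:basic}

We use the net-tree of Har-Peled and Mendel~\cite[Sections 2 and 3]{HM06}, which can be built in $O(n\log n)$ expected time when distances are available in constant time. It is a rooted tree with leaf set $V$ and $O(n)$ nodes, and we identify a node with the set of leaves below it. Cutting the tree at a suitable level gives, for each $s>0$, a partition $\PP(s)$ of $V$ into nodes, called \emph{clusters}, with the following properties.
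\begin{itemize}
\item If $s<s'$, then $\PP(s)$ refines $\PP(s')$.
\item Each cluster of $\PP(s)$ has diameter at most $s$.
\item Each cluster contains a center, and the centers of $\PP(s)$ are at least $cs$ apart, for an absolute constant $0<c<1$.
\end{itemize}
Set $\eta=\eps/8$ and $\C_i=\PP(\eta2^i)$ for $i\in\mathbb Z$. By repeated halving, a ball of radius $R\ge s$ contains at most $(4R/s)^d$ points that are pairwise at least $s$ apart. Applying this to the centers gives the following bound.

\begin{lemma}[Packing]\label{lem:pack}
A ball of radius $2^{i+3}$ meets $O(\eps^{-d})$ clusters of $\C_i$.
\end{lemma}

Let $r'$, with $r\le r'\le2r$, be the radii that the spanner is permitted to use. A \emph{link of scale $i$ into $q$} is a triple $(i,A,q)$, with $A\in\C_i$ and $q\in V$, such that some $x\in A$ satisfies
\begin{equation}\label{eq:link}
2^{i-1}\le\delta(x,q)\le\min\{2^{i+2},r'(x)\}.
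\end{equation}
We choose any one such $x$ as the \emph{tail} of the link and call $(x,q)\in E(r')$ its \emph{edge}. The link is \emph{short} if $r(q)\ge\eta2^i$, and \emph{long} otherwise. The head of a short link reaches its whole cluster in $\C_i$, so one short link can stand in for all others between the same two clusters. Long links cannot be shared in this way.

The algorithm, shown in Figure~\ref{fig:alg}, works with a set $\LL$ of links and an integer $k\ge\log(8/\eta)$. For $q\in V$, let $\lambda(q)$ be the smallest scale of a long link of $\LL$ into $q$, or $\infty$ if there is none. If $\lambda(q)$ is finite, let the \emph{relay} $\pi(q)$ be the tail of one such link of scale $\lambda(q)$. A long link $(i,A,q)$ is \emph{far} if $i\ge\lambda(q)+k$. Only far links may be dropped. Hence every edge $(\pi(q),q)$ belongs to the output $H$.

\begin{figure}[t]
\centering
\fbox{\parbox{0.9\textwidth}{
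\textbf{Algorithm} \textsf{link-spanner}. Input: a set $\LL$ of links, and a rule that declares some of its far links dropped. Start with the empty graph $H$ on $V$.
\begin{enumerate}
\item For every $i$ and all $A,B\in\C_i$: if $\LL$ contains a short link $(i,A,q)$ with $q\in B$, add the edge of one such link to $H$.
\item For every long link of $\LL$ that is not dropped, add its edge to $H$.
\end{enumerate}
Return $H$.}}
\caption{The algorithm used in all our constructions.}\label{fig:alg}
\end{figure}

For $q\in V$, write $q_0=q$ and $q_{t+1}=\pi(q_t)$, as long as $\lambda(q_t)$ is finite.

\begin{lemma}\label{lem:chain}
The values $\lambda(q_0),\lambda(q_1),\dots$ are strictly increasing. If $\lambda(q_0),\dots,\lambda(q_{t-1})\le i-k$, then the path $q_t,q_{t-1},\dots,q_0$ in $H$ has length at most $2^{i-k+3}\le\eta2^i$.
\end{lemma}
\begin{proof}
By~\eqref{eq:link}, $r(\pi(q))\ge r'(\pi(q))/2\ge2^{\lambda(q)-2}$. A long link of scale $j$ into $\pi(q)$ satisfies $\eta2^j>r(\pi(q))$. Since $\eta<1/8$, this gives $j>\lambda(q)$. The edge $(q_{a+1},q_a)$ has length at most $2^{\lambda(q_a)+2}$, and summing a geometric series proves the second claim.
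\end{proof}

Consider an edge $(p,q)\in E(r)$. Its \emph{scale} is the integer $i$ with $2^i\le\delta(p,q)<2^{i+1}$. Let $A$ be the cluster of $p$ in $\C_i$. We say that the edge is \emph{served} if, for some $t\ge0$, we have $\lambda(q_0),\dots,\lambda(q_{t-1})\le i-k$ and $(i,A,q_t)$ is a link of $\LL$ that is not dropped.

\begin{lemma}[Stretch]\label{lem:stretch}
If every edge of $E(r)$ is served, then $\delta_H(p,q)\le(1+\eps)\delta(p,q)$ for all $(p,q)\in E(r)$.
\end{lemma}
\begin{proof}
We use induction on $L=\delta(p,q)$. Let $i$, $A$ and $t$ be as in the definition, and put $g=q_t$. If $(i,A,g)$ is long, then $H$ contains an edge $(x,y)$ with $x\in A$ and $y=g$. If it is short, then Step 1 added an edge $(x,y)$ with $x\in A$ and $\delta(y,g)\le\eta2^i\le r(y)$. In both cases $\delta(p,x)\le\eta2^i\le r(p)$.

Thus each of the pairs $(p,x)$ and $(y,g)$ either consists of equal points or is an edge of $E(r)$ of length at most $\eta L<L$. By induction, $H$ joins each of them by a path of length at most $2\eta L$. By Lemma~\ref{lem:chain}, $\delta(g,q)\le\delta_H(g,q)\le\eta L$, and so $\delta(x,y)\le L+3\eta L$. Going from $p$ to $q$ through $x$, $y$ and $g$ gives
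\[
\delta_H(p,q)\le2\eta L+(L+3\eta L)+2\eta L+\eta L=(1+\eps)L.\qedhere
\]
\end{proof}

\paragraph{The number of edges.}
We count the two steps separately. The first count is proved for every subset of $V$, because the in-degree bound will need this.

\begin{lemma}\label{lem:short}
For every $S\subseteq V$, Step 1 adds $O(|S|\eps^{-d})$ edges with both ends in $S$.
\end{lemma}
\begin{proof}
Call a nonempty set $A\cap S$, with $A\in\C_i$, a \emph{trace at scale $i$}. Any two traces are nested or disjoint, so there are at most $2|S|$ distinct traces over all scales. The scales at which a set $T\ne S$ is a trace form an interval that is bounded above. Let $\tau(T)$ be its largest element.

Suppose that the edge added for $(i,A,B)$ has both ends in $S$. It is longer than $\eta2^i$, so $A\cap S$ and $B\cap S$ are different traces. Name them $T$ and $T'$ so that $\tau(T)\le\tau(T')$. Then $T'$ is also a trace at scale $\tau(T)\ge i$, and it lies at distance at most $2^{\tau(T)+2}$ from $T$. By Lemma~\ref{lem:pack}, each $T$ is paired with $O(\eps^{-d})$ sets $T'$. Finally, all distances between $T$ and $T'$ lie in $[2^{i-2},2^{i+3}]$, so a given pair arises from only $O(1)$ triples $(i,A,B)$.
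\end{proof}

\begin{lemma}\label{lem:long}
There are $O(\eps^{-d})$ links of each scale into a given point. Long links occur at only $O(\log(2+\eps M))$ scales.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:pack}. A long link of scale $i$ satisfies $\eta2^i>1$ and $2^{i-1}\le2M$, that is, $8/\eps<2^i\le4M$.
\end{proof}

Take $r'=r$, let $\LL$ contain all links, and drop nothing. Every edge is then served with $t=0$. The last three lemmas give the upper bound for $\rho=0$.

\begin{proposition}\label{prop:exact}
The graph $I(r)$ has a $(1+\eps)$-spanner with $O(n\eps^{-d}\log(2+\eps M))$ edges.
\end{proposition}

\subsection{Spanners with relaxation}\label{s:relaxed}

Let $0<\rho\le1$, and set
\[
r'=(1+\rho)r,\qquad \theta=\frac{c}{16}\min\{\eta,\rho\},\qquad k=\lceil\log(8/\theta)\rceil .
\]
We now drop \emph{all} far links. Note that $\rho$ affects the number of scales kept at a vertex, but not the clusters. This is why its cost is logarithmic.

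Call $\LL$ \emph{rich} if it contains $(i,A,g)$ whenever $(p,q)\in E(r)$ has scale $i$, $p\in A\in\C_i$, and $\delta(q,g)\le\theta2^i$. The set of all links is rich, because in this situation $\delta(p,g)$ lies between $(1-\theta)\delta(p,q)$ and $(1+\theta)\delta(p,q)$, so $x=p$ satisfies~\eqref{eq:link} for $g$.

\begin{lemma}\label{lem:relaxed}
If $\LL$ is rich, then $H$ is an $(\eps,\rho)$-spanner with $O(n\eps^{-d}\log(2+K))$ edges.
\end{lemma}
\begin{proof}
Let $(p,q)\in E(r)$ have scale $i$, and let $p\in A\in\C_i$. By Lemma~\ref{lem:chain} there is a first index $t$ with $\lambda(q_t)>i-k$, and $\delta(q,q_t)\le2^{i-k+3}\le\theta2^i$. So $(i,A,q_t)$ belongs to $\LL$, and it is not far. Hence every edge is served, and Lemma~\ref{lem:stretch} applies.

The long links kept at a vertex lie in at most $k=O(\log(1/\eps+1/\rho))$ scales. Lemmas~\ref{lem:short} and~\ref{lem:long} now give the size bound.
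\end{proof}

\paragraph{The construction time.}
The freedom in the choice of $\LL$ lets us avoid listing the edges of the disk graph.

\begin{lemma}\label{lem:time}
For a suitable rich set $\LL$, the graph $H$ can be computed in $\theta^{-O(d)}n\log n$ expected time.
\end{lemma}
\begin{proof}
We use the well-separated pair decomposition of~\cite[Section 5]{HM06}. Within the stated time it provides $n\theta^{-O(d)}$ ordered pairs $(X,Y)$ of net-tree nodes with two properties. Every ordered pair of distinct points lies in some $X\times Y$. Also, $\diam X$ and $\diam Y$ are at most $\theta\,\delta(x,y)$ for all $x\in X$ and $y\in Y$.

For each node $X$, let $a_X$ be a point of largest radius in $X$. For each pair $(X,Y)$, put $D=\delta(a_X,a_Y)$. If $D\le(1+\rho/2)r(a_X)$, create a \emph{record} $(i,X,Y)$ for each of the at most three integers $i$ with $\frac34\cdot2^i\le D\le3\cdot2^i$.

In a record, $X$ and $Y$ have diameter at most $3\theta2^i<c\eta2^i$. A node that is not contained in a cluster of $\C_i$ contains two of its centers. Therefore $X\subseteq A$ and $Y\subseteq B$ for some $A,B\in\C_i$, and binary search among the ancestors finds these clusters in $O(\log n)$ time. For each $y\in Y$ we have $|\delta(a_X,y)-D|\le\theta D$, so $(i,A,y)$ is a link for which $a_X$ can be the tail. Let $\LL$ be the set of links obtained in this way.

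To see that $\LL$ is rich, take $p,q,g,i$ as in the definition, put $L=\delta(p,q)$, and let $(p,g)\in X\times Y$. Then $|\delta(p,g)-L|\le\theta L$ and $|D-\delta(p,g)|\le2\theta\,\delta(p,g)$, so $|D-L|\le4\theta L$. Since $L\le r(p)\le r(a_X)$ and $\theta\le\rho/16$, the record $(i,X,Y)$ is created. It supplies the required link.

A record supplies a short link exactly when $r(a_Y)\ge\eta2^i$. For Step 1, sort these records by $(i,A,B)$ and output $(a_X,a_Y)$ for one record of each triple. For Step 2, traverse the net-tree depth first. Maintain a balanced search tree of the keys $(i,A)$, ordered first by $i$, of the records whose node $Y$ is on the current path from the root. Each key stores a stack of its records. At a leaf $q$, the keys are exactly the links of $\LL$ into $q$. One search finds $\lambda(q)$, and a scan lists the keys with $\lambda(q)\le i<\lambda(q)+k$. Each record, point and output edge costs $O(\log n)$ time.
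\end{proof}

\paragraph{The in-degree.}
A vertex may still receive short links at many scales. We move the surplus edges to its nearer in-neighbors, as in~\cite{CGMZ05}.

\begin{lemma}\label{lem:degree}
There is an $(\eps,\rho)$-spanner with the size and time bounds above and with maximum in-degree $O(\eps^{-d}\log(1/\eps+1/\rho))$.
\end{lemma}
\begin{proof}
Build $H$ with the parameters $\eps/2$ and $\rho/2$. We assign each edge to one of its ends. An edge of Step 2 is assigned to its head. In the graph of the other edges, repeatedly delete a vertex of minimum total degree and assign its remaining edges to it. By Lemmas~\ref{lem:short} and~\ref{lem:long}, each vertex is assigned $O(k\eps^{-d})$ edges.

By Lemma~\ref{lem:long}, at most $\Delta=O(\eps^{-d})$ edges entering a given vertex have lengths in any one interval $(t/2,t]$. Put $\sigma=\min\{\eps,\rho\}/8$ and $m=\Delta\lceil\log(1/\sigma)\rceil$. For each vertex $q$, list the edges $(p_1,q),(p_2,q),\dots$ of $H$ that are assigned to their tails, in order of their lengths $L_1\le L_2\le\cdots$. For $j>m$ we have $L_{j-m}\le\sigma L_j$, since otherwise $m+1$ of the lengths would lie in $(\sigma L_j,L_j]$. Simultaneously for all $q$ and all $j>m$, replace $(p_j,q)$ by $(p_j,p_{j-m})$.

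The new edge has length at most $(1+\sigma)(1+\rho/2)r(p_j)\le(1+\rho)r(p_j)$. The path $p_j,p_{j-m},p_{j-2m},\dots,q$ has length at most
\[
L_j+2(L_{j-m}+L_{j-2m}+\cdots)\le\Bigl(1+\frac{2\sigma}{1-\sigma}\Bigr)L_j .
\]
The total stretch is therefore at most $(1+2\eps/7)(1+\eps/2)\le1+\eps$, and the number of edges has not grown.

A vertex $v$ retains the incoming edges assigned to it and at most $m$ others. It gains at most one incoming edge for each outgoing edge assigned to it. So its in-degree is $O(k\eps^{-d}+m)$. The deletions and the sorting take $O(\log n)$ time per edge.
\end{proof}

Together with Section~\ref{s:lower}, these lemmas give our main result.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$, $\rho\ge0$ and $M\ge1$, and let $K$ be as in~\eqref{eq:main}. Every disk graph on $n\ge2$ points of a metric of doubling dimension at most $d$, with radii in $[1,M]$, has an $(\eps,\rho)$-spanner with
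\[
O\bigl(\min\{n^2,\ n\eps^{-d}\log(2+K)\}\bigr)
\]
edges. This bound is tight for all values of the parameters. If $\rho>0$, the spanner can be chosen to have maximum in-degree $O(\eps^{-d}\log(1+1/\eps+1/\rho))$, and it can be computed in $(1+1/\eps+1/\rho)^{O(d)}\,n\log n$ expected time.
\end{theorem}
\begin{proof}
The bound $n^2$ is trivial, and tightness is Theorem~\ref{thm:lower}. Proposition~\ref{prop:exact} covers $\rho=0$, and Lemma~\ref{lem:degree} covers $0<\rho\le1$.

For $\rho>1$, put $\hat r=\max\{r,(1+\rho)/2\}$. Then $r\le\hat r$ and $2\hat r\le(1+\rho)r$, so an $(\eps,1)$-spanner of $I(\hat r)$ is an $(\eps,\rho)$-spanner of $I(r)$. After all distances and radii are divided by $(1+\rho)/2$, the radii $\hat r$ lie between $1$ and $\max\{1,2M/(1+\rho)\}$. The case $\rho=1$ now gives the claim.
\end{proof}

For large $n$ and $M$ the in-degree bound is optimal too, since it matches the average in-degree forced by Theorem~\ref{thm:lower}.

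\section{Ordinary spanners for rounded disk graphs}\label{s:round}

In this section we change the radii once, and then ask for a spanner that is a subgraph of the new disk graph and approximates all of its distances. Rerouting an edge through a relay can now fail, because the relay may lie just outside the source's disk. Random radii make this unlikely.

\subsection{Random rounding}

Let $0<\rho\le1$ and $b=1+\rho/3$. For each integer $j$, choose $Z_j$ uniformly from $[b^j,b^{j+1})$, independently for different $j$. A point $p$ is in \emph{class} $j$ if $b^{j-1}<r(p)\le b^j$, and its rounded radius is then $\tilde r(p)=Z_j$. Thus $r\le\tilde r\le b^2r\le(1+\rho)r$. The rounding depends neither on the metric nor on $\eps$.

Run the algorithm of Figure~\ref{fig:alg} with $\tilde r$ in place of both $r$ and $r'$, with the set of all links, and with $k=\lceil\log(8/\eta)\rceil$. Drop a far link $(i,A,q)$ if and only if some $x\in A$ satisfies $\delta(x,\pi(q))\le\tilde r(x)$.

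\begin{lemma}[Stretch]\label{lem:rstretch}
For every outcome of the rounding, $H$ is a $(1+\eps)$-spanner of $I(\tilde r)$.
\end{lemma}
\begin{proof}
Let $(p,q)\in E(\tilde r)$ have scale $i$, and let $p\in A\in\C_i$. Then $(i,A,q_0)$ is a link. Suppose that $(i,A,q_0),\dots,(i,A,q_t)$ are all dropped links. They are far, so Lemma~\ref{lem:chain} gives $\delta(q,q_{t+1})\le\eta2^i$. Hence every point of $A$ is at a distance between $2^{i-1}$ and $2^{i+2}$ from $q_{t+1}$. By the dropping rule, one of these points has an edge to $q_{t+1}$, so $(i,A,q_{t+1})$ is a link as well.

The values $\lambda(q_t)$ increase, so we eventually reach a link that is not dropped. Thus every edge is served, and Lemma~\ref{lem:stretch} applies.
\end{proof}

\begin{lemma}\label{lem:rsize}
For each $q\in V$, the expected number of far links into $q$ that are not dropped is $O(\eps^{-d}\log(2/\rho))$.
\end{lemma}
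\begin{proof}
There are no far links into $q$ if $\lambda(q)=\infty$. So condition on the event $\lambda(q)=\ell$, for an integer $\ell$. This event is determined by which triples $(i',A',q)$ with $i'\le\ell$ are long links. By~\eqref{eq:link} and the definition of a long link, it depends only on the values $\min\{\tilde r(v),2^{\ell+2}\}$ for $v\in V$. It is therefore independent of every $Z_j$ with $b^j\ge2^{\ell+2}$.

Fix $i\ge\ell+k$ and a cluster $A\in\C_i$ within distance $2^{i+2}$ of $q$. For each class $j$ that meets $A$, let $z_j$ be the distance from $q$ to the nearest point of class $j$ in $A$. The clusters and the numbers $z_j$ are not random.

Suppose that $(i,A,q)$ is a far link that is not dropped, and let $j$ be the class of its tail. The tail has an edge to $q$, so $z_j\le Z_j$. The point that attains $z_j$ does not reach $\pi(q)$, and $\delta(q,\pi(q))\le2^{\ell+2}$. Hence
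\begin{equation}\label{eq:margin}
z_j\le Z_j<z_j+2^{\ell+2}.
\end{equation}
By~\eqref{eq:link} we also have $Z_j\ge2^{i-1}$ and $z_j\le2^{i+2}$, so $2^{i-2}\le b^j\le2^{i+3}$.

There are $O(1/\rho)$ integers $j$ in this range. Since $k\ge4$, each of them satisfies $b^j\ge2^{\ell+2}$, so the conditioning leaves $Z_j$ uniform on an interval of length $\rho b^j/3$. Thus~\eqref{eq:margin} has conditional probability $O(2^{\ell-i}/\rho)$ for each such $j$. Taking a union bound over $j$, and using Lemma~\ref{lem:pack} to count the clusters $A$, we bound the conditional expectation by
\[
O(\eps^{-d})\sum_{i\ge\ell}\min\{1,\ 2^{\ell-i}/\rho^2\}=O(\eps^{-d}\log(2/\rho)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:round}
Let $0<\eps<1$ and $0<\rho\le1$. For every metric of doubling dimension at most $d$ and all radii $r:V\to[1,M]$, the rounded disk graph $I(\tilde r)$ has a $(1+\eps)$-spanner whose expected number of edges is $O(\min\{n^2,n\eps^{-d}\log(2+K)\})$. In the worst case, no choice of radii between $r$ and $(1+\rho)r$ does better by more than a constant factor.
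\end{theorem}
\begin{proof}
Lemma~\ref{lem:rstretch} gives the stretch. Step 1 adds $O(n\eps^{-d})$ edges, and each vertex receives $O(k\eps^{-d})$ long links that are not far. Together with Lemma~\ref{lem:rsize}, this gives $O(n\eps^{-d}\log(1/\eps+1/\rho))$ edges in expectation. Since $\tilde r\le2M$, Lemma~\ref{lem:long} also bounds the size by $O(n\eps^{-d}\log(2+\eps M))$.

For any radii between $r$ and $(1+\rho)r$, a $(1+\eps)$-spanner of their disk graph is an $(\eps,\rho)$-spanner of $I(r)$. So the last claim follows from Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Limits of perturbation}

One might hope to replace the rounding by a common factor, or to keep the bounded in-degree of Theorem~\ref{thm:main}. Neither is possible, for any finite stretch. Call an edge \emph{essential} if it is the only path from its tail to its head.

\begin{proposition}\label{prop:common}
For infinitely many $n$ there is an $n$-point instance of doubling dimension at most $1$ such that $I(tr)$ has $\Omega(n\log n)$ essential edges for every $t\in[1,2]$.
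\end{proposition}
\begin{proof}
Let $s\ge1$, $m=2^s$ and $N=(m+1)s$. Take a star, with $d=1$, in which $X$ has $N$ points of radius $1$ at distances at least $3$, and $Y_j=\{y_j\}$ for $1\le j\le N$. For $0\le g\le m$, \emph{group} $g$ consists of the $y_j$ with $(m-g)s<j\le(m-g+1)s$. These points get the radii $r(y_j)=R_j/(1+g/m)$.

Given $t$, let $g=\lfloor(t-1)m\rfloor$. In $I(tr)$, the points of $X$ and of the groups $g'>g$ have no outgoing edges. A point $y_j$ of group $g$ satisfies $R_j\le t\,r(y_j)<(1+1/m)R_j$. It therefore has edges to all of $X$, and its other out-neighbors $y_{j'}$ satisfy $j'<j-s$, so they lie in groups $g'>g$. Hence all $sN$ edges from group $g$ to $X$ are essential. Finally, $n=2N$ and $s=\Theta(\log n)$.
\end{proof}

For fixed $\eps$ this is tight. There are fewer than $n^2$ ratios $\delta(p,q)/r(p)$, so some $t\in[1,2]$ satisfies $E(tr)=E((1+\rho)tr)$ with $1+\rho=2^{1/n^2}$. Theorem~\ref{thm:main} then gives an ordinary spanner of $I(tr)$ with $O(n\log n)$ edges.

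\begin{proposition}\label{prop:indeg}
For infinitely many $n$ there is an $n$-point instance of doubling dimension at most $5$ such that, whenever $r\le\tilde r\le2r$, some vertex of $I(\tilde r)$ has $\Omega(\log\log n)$ essential incoming edges.
\end{proposition}
\begin{proof}
Let $G_0$ be a single point, called a \emph{sink}, with radius $R_0=1$. For $k\ge1$, put $R=R_k=16R_{k-1}^2$. The instance $G_k$ consists of a new point $y$ with radius $R$ and a copy of $G_{k-1}$ for each integer $t\in[R,2R]$. Points in different copies $t$ and $t'$ are at distance $2\sqrt{R|t-t'|}$. For $v$ in copy $t$, we set $\delta(y,v)=t$ if $v$ is a sink, and $\delta(y,v)=t+1$ otherwise.

By induction, all distances in $G_k$ lie in $[1,2R+1]$, and each copy has diameter at most $2R_{k-1}+1\le\sqrt R$. The square root of a metric is a metric, so the triangle inequality holds on the union of the copies. For distinct points $u$ and $v$ in copies $t$ and $t'$, possibly the same copy,
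\[
|\delta(y,u)-\delta(y,v)|\le|t-t'|+1\le\delta(u,v)\le2R\le\delta(y,u)+\delta(y,v).
\]
So $G_k$ is a metric space.

We claim that every ball of radius $a$ is covered by $18$ balls of radius $a/2$. This is clear for a single point, and it follows by induction for a ball inside one copy. Any other ball has $a\ge2\sqrt R$, and the indices of the copies that it meets differ by at most $a^2/R$. A ball of radius $a/2$ centered in copy $t$ covers every copy $t'$ with $|t-t'|\le a^2/(16R)$. So $17$ balls suffice for the copies, and one more covers $y$.

Now let $r\le\tilde r\le2r$. No edge of $I(\tilde r)$ leaves a copy, because $2R_{k-1}<2\sqrt R$. In particular, sinks have no outgoing edges. In copy $t=\lfloor\tilde r(y)\rfloor$, the point $y$ has edges to all the sinks and to no other point, so these edges are essential. By induction, some sink of this copy has $k-1$ essential incoming edges from within the copy. It therefore has $k$ in total. Finally, $\log R_k=O(2^k)$ and $|G_k|\le(R_k+2)|G_{k-1}|$, so $\log|G_k|=O(2^k)$.
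\end{proof}

\section{Concluding remarks and open problems}\label{s:con}

We have determined the worst-case size of relaxed spanners of disk graphs, up to a factor that depends only on the dimension, and shown that ordinary spanners reach the same size once the radii are rounded. Two questions about the perturbed graphs remain. Can the radii always be chosen so that an ordinary spanner of in-degree $O(\log\log n)$ exists, matching Proposition~\ref{prop:indeg}? Can suitable radii and an ordinary spanner of linear size be computed together in near-linear time? The questions of~\cite{PR10} on compact routing and distance oracles in doubling metrics are not addressed here.

\end{document}
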